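# A one-zoom proof of space-time localisation for the dynamic $\Phi^4_3$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moinat and Weber bounded solutions of the dynamic $\Phi^4_3$ equation on a compact set in terms of the nearby noise, independently of all boundary data. We give a short proof of their theorem, with the same exponents and under weaker hypotheses. We rescale once, at a point where the size of the solution and its roughness, measured in the same units, are jointly almost maximal. The only PDE facts used are the maximum principle and an interior estimate for the linear heat equation with bounded right-hand side.

## 1. The theorem

Write $x=(t,\mathbf x)\in\mathbb R\times\mathbb R^3$, $|x|=\max\{|t|^{1/2},|\mathbf x|_\infty\}$ and $L=\partial_t-\Delta$. We use the closed backward cylinders
$$B(x,r)=[t-r^2,t]\times(\mathbf x+[-r,r]^3),\qquad B_r=B(0,r).$$
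The supremum norm on $B$ is $\|\cdot\|_B$. Gradients are spatial, and *affine* means affine in space and independent of time.

We use the kernels of [MW, §2.1]. They are smooth probability densities $\Phi,\Psi$, supported in $B_1$ and even in space. With $\Psi_r(t,\mathbf x)=r^{-5}\Psi(t/r^2,\mathbf x/r)$, and likewise for $\Phi_r$, they satisfy $\Psi_{2r}=\Phi_r*\Psi_r$. As in [MW], averages look into the past:
$$\langle f\rangle_{x,r}=\int\Psi_r(y-x)f(y)\,dy .$$
Thus $\langle p\rangle_{x,r}=p(x)$ for affine $p$, and
$$\langle f\rangle_{x,2r}=\int\Phi_r(y-x)\,\langle f\rangle_{y,r}\,dy. \tag{1}$$

The renormalised equation with smooth noise $\zeta$ is $L\phi=-\phi^3+\zeta+(3C_1-9C_2)\phi$. Let $LX=\zeta$, $X_2=X^2-C_1$ and $X_3=X^3-3C_1X$. The remainder $v=\phi-X$ and the two integrated trees $Y,Z$ satisfy
$$Lv=-v^3-3v^2X-3vX_2-X_3-9C_2(v+X),\qquad LY=X_2,\qquad LZ=X_3. \tag{2}$$
No boundary conditions are imposed. Put $Y_x=Y-Y(x)$ and $Z_x=Z-Z(x)$. Fix $0<\varepsilon<\frac1{14}$ and let $\sigma=\frac12-\varepsilon$.

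**Theorem.** Let $v,X,X_2,X_3,Y,Z,C_2$ be smooth functions satisfying (2) on $Q=B(z_0,R)$. Let $\Lambda\ge0$ be such that, whenever $B(x,r)\subset Q$,
$$
\begin{aligned}
|\langle X\rangle_{x,r}|&\le\Lambda^{\sigma}r^{-\frac12-\varepsilon}, &
|\langle Y_xX_2-C_2\rangle_{x,r}|&\le\Lambda^{4\sigma}r^{-4\varepsilon},\\
\|Y_x\|_{B(x,r)}&\le\Lambda^{2\sigma}r^{1-2\varepsilon}, &
|\langle Z_xX\rangle_{x,r}|&\le\Lambda^{4\sigma}r^{-4\varepsilon},\\
\|Z_x\|_{B(x,r)}&\le\Lambda^{3\sigma}r^{\frac12-3\varepsilon},\qquad &
|\langle Z_xX_2-3C_2X\rangle_{x,r}|&\le\Lambda^{5\sigma}r^{-\frac12-5\varepsilon}.
\end{aligned}\tag{3}
$$
Then
$$|v(z_0)|\le C\max\{1/R,\Lambda\},$$
where $C$ depends only on $\varepsilon$ and $\Psi$.

Now let $P=(0,1)\times(-1,1)^3$ and $P_R=(R^2,1)\times(-1+R,1-R)^3$. In [MW] the noise is measured by the seminorms $[\tau]_{|\tau|}$ of nine trees $\tau$, and $n_\tau$ is the number of noises in $\tau$. Six of these trees are
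$$X,\ Y,\ Z,\ YX_2,\ ZX,\ ZX_2,\qquad\text{with}\quad n_\tau=1,2,3,4,4,5.$$
By definition of their seminorms, the six inequalities (3) hold for all $B(x,r)\subset P$, with $[\tau]_{|\tau|}$ in place of $\Lambda^{n_\tau\sigma}$.

**Corollary** ([MW, Theorem 2.1]). If the smooth functions above satisfy (2) on $P$, then for $0<R<1$,
$$\|v\|_{P_R}\le C\max\Big\{\frac1R,\ \max_\tau\,[\tau]_{|\tau|}^{\frac1{n_\tau(1/2-\varepsilon)}}\Big\}.$$

*Proof.* For $z_0\in P_R$ we have $B(z_0,R)\subset P$. Apply the Theorem with $\Lambda=\max_\tau[\tau]_{|\tau|}^{1/(n_\tau\sigma)}$. ∎

## 2. Earlier proofs and what is new

**Earlier work.** Local solutions were constructed by Hairer [H]. Global bounds are due to Mourrat and Weber [MoW] on the torus and to Gubinelli and Hofmanová [GH] on the whole space. I know of two routes to the localised bound.

The first is that of Moinat and Weber [MW], extended to the full subcritical regime in [CMW] and adapted to fractional operators on the torus in [EW]. It uses a reconstruction theorem and a Schauder theory for two-variable functions with weights at the boundary. These give a coupled system of seminorm inequalities. Its solution is combined with a nonlinear barrier estimate, a commutator estimate and an iteration over shrinking cylinders.

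The second, conceptually the simplest so far, is due to Chevyrev and Gubinelli [CG]. They rescale at a point where the $L^\infty$ bound is worst, which makes the noise small. They then compare the solution with the deterministic solution having the same boundary data. This comparison uses regularity structures: singular modelled distributions, refined reconstruction and multilevel Schauder estimates, and an extension theorem for distributions. Their result covers many more equations than ours, as well as non-smooth models.

Separately, Jagannath and Perkowski [JP] obtained global well-posedness by an exponential transform and paraproduct estimates. Bailleul [B] proved an $L^\infty$ coming-down bound for the transformed equation by following [MW].

**What is new.** The contribution is the proof. We choose the point at which to rescale by maximising *amplitude and roughness together*. After rescaling, both are bounded near the origin by construction. The local regularity theory, which is the technical core of both earlier routes, therefore need not be developed. It is enough to show that neither quantity can be extremal at the origin.

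| Task | Earlier proofs | This proof |
|---|---|---|
| Local regularity | Weighted Schauder theory for germs [MW] or for singular modelled distributions [CG] | Given by the choice of point, then improved at that one point by a classical estimate |
| Singular products | A reconstruction theorem, tracking the dependence on the norms of $v$ | One scalar recursion, with all norms of $v$ already bounded |
| Damping | Nonlinear barrier, commutator and iteration [MW], or stability of a nonlinear boundary value problem [CG] | The linear maximum principle with a quadratic polynomial |

The hypotheses are also somewhat weaker than in [MW]. Three of the nine trees ($X_2$, $\mathbf xX_2$ and $X_3$) need no bound. Only cylinders inside $Q$ enter, $C_2$ may depend on space and time, and no relation between $X$, $X_2$ and $X_3$ is used.

**Borrowed ideas.** Rescaling at an almost maximal point is classical in nonlinear PDE; see [PQS]. Its use to make the noise small is from [CG]. The expansion $U_x$ and the product expansions below are from [MW], following [H]. The dyadic recursion in Step 2 is the mechanism of the reconstruction theorem, in the form of [OW, MW]. Step 3 uses the mollification approach to Schauder estimates [T, OSSW]; see [S, SS] for related blow-up arguments. No result of these papers is used in the proof.

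## 3. Proof of the Theorem

We need two classical facts about a smooth function $u$ on $B_\ell$.

**(A)** *Maximum principle.* If $Lu\le0$, then $u(0)\le\max\{u(x):x\in B_\ell,\ |x|=\ell\}$.

**(B)** *Interior estimate.* For $y\in B_{\ell/2}$,
$$|u(y)-u(0)-\nabla u(0)\cdot\mathbf y|\le C\,(|y|/\ell)^{7/4}\big(\|u\|_{B_\ell}+\ell^2\|Lu\|_{B_\ell}\big).$$

The standard proof of (B) is recalled in the appendix.

Set
$$\alpha=\tfrac12-3\varepsilon,\qquad\beta=1-2\varepsilon,\qquad\kappa=\alpha+\beta\in(\tfrac87,\tfrac32),\qquad\gamma=\tfrac12-7\varepsilon>0 .$$
For each base point $x$, define the functions
$$U_x=v-v(x)+Z_x+3v(x)Y_x,\qquad \nu_x(y)=\nabla U_x(x)\cdot(\mathbf y-\mathbf x),\qquad E_x=U_x-\nu_x .$$
Thus $E_x$ is the first-order Taylor remainder of $U_x$ at $x$. Directly from the definition,
$$E_x-E_y=3\big(v(x)-v(y)\big)Y_y+p_{xy},\qquad\text{with $p_{xy}$ affine.} \tag{4}$$

The proof has two parameters, $K\ge1$ and $0<\theta\le\frac12$. They are fixed in Step 3 in terms of $\varepsilon$ and $\Psi$ alone. A constant written $C$ depends only on $\varepsilon$ and $\Psi$. Subscripts show any further dependence, and $a\lesssim b$ means $a\le C_Kb$.

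### Step 1. Choose a point and rescale

Shrinking $R$ if necessary, we may assume $R\Lambda\le1$, and we must then bound $R|v(z_0)|$. For $x\in Q$ let $\rho(x)=R-|x-z_0|$, so that $B(x,\rho(x))\subset Q$. With $\sup\emptyset=0$, define
$$S(x)=\sup_{y\in B(x,\rho(x)/2)\setminus\{x\}}\frac{|E_x(y)|}{|y-x|^\kappa},\qquad m(x)=\max\Big\{|v(x)|,\ \big(S(x)/K\big)^{\frac1{1+\kappa}}\Big\}.$$
By smoothness and Taylor's formula, $m$ is bounded on $Q$. So we can choose $z\in Q$ with
$$N:=\rho(z)m(z)\ \ge\ \sup_Q\rho m-1 .$$
Then $R|v(z_0)|\le N+1$. **It suffices to reach a contradiction when $N$ exceeds a constant depending only on $\varepsilon$ and $\Psi$.** In particular, assume $N\ge20$.

Let $\lambda=1/m(z)=\rho(z)/N$. Compose all functions with $(t,\mathbf x)\mapsto z+(\lambda^2t,\lambda\mathbf x)$, and multiply
$$(v,X,X_2,X_3,Y,Z,C_2)\quad\text{by}\quad(\lambda,\lambda,\lambda^2,\lambda^3,1,\lambda,\lambda^2)$$
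respectively. We keep the same names. The equations (2) are unchanged, and (3) holds with $\Lambda$ replaced by $\lambda\Lambda\le1/N$. Hence, on cylinders in $B_N$,
$$\text{(3) holds with every power of $\Lambda$ replaced by }\delta:=N^{-\sigma}. \tag{5}$$

The quantities $S,m,\rho$ are multiplied by $\lambda^{1+\kappa},\lambda,\lambda^{-1}$. So now $m(0)=1$, $\rho(0)=N$ and $\rho(x)\ge N-|x|$. Therefore
$$m(x)\le\frac{N+1}{N-|x|}\qquad\text{on }B_{N/2}.$$
On $B_2$ this is at most $1+4/N\le\frac65$. Since $(6/5)^{1+\kappa}<2$ and $1/N\le\delta$, we obtain
$$|v|\le3\ \text{ on }B_{N/2},\qquad |v|\le1+4\delta\ \text{ and }\ S\le2K\ \text{ on }B_2,\qquad S(0)\le K. \tag{6}$$
Finally, $m(0)=1$ means that
$$S(0)=K\qquad\text{or}\qquad|v(0)|=1 .$$
Steps 3 and 4 exclude these two alternatives.

### Step 2. The noise terms are small

**Claim.** Let $0<s\le\ell\le1$ and $u(x)=\langle E_0\rangle_{x,s}$. Then
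$$|Lu(x)+\langle v^3\rangle_{x,s}|\lesssim\delta\,\ell^\kappa s^{-2}\qquad\text{for }x\in B_\ell. \tag{7}$$

*Preliminary bounds.* Let $x\in B_2$ and $r\le2$. By (5) and (6), $|\nu_x|=|U_x-E_x|\lesssim1$ on $B(x,1)$. By linearity, $|\nu_x|\lesssim r$ on $B(x,r)$. Since $v-v(x)+Z_x=E_x+\nu_x-3v(x)Y_x$, it follows that
$$|v-v(x)+Z_x|\lesssim r^\beta\quad\text{and}\quad|v-v(x)|\lesssim r^\alpha\qquad\text{on }B(x,r). \tag{8}$$

If $p$ is affine, then $|\nabla p|\le C\|p\|_{B(x,r)}/r$. Writing $X_2=LY_x$ and integrating by parts gives
$$|\langle pX_2\rangle_{x,r}|=\Big|\int Y_x\,(\partial_t+\Delta)\big(p\,\Psi_r(\cdot-x)\big)\Big|\le C\delta\,r^{\beta-2}\|p\|_{B(x,r)}. \tag{9}$$

*Expansion of the equation.* Define
$$D_x=v^2-v(x)^2+2v(x)Z_x,\qquad H_x=D_xX+E_xX_2+3C_2\,(v-v(x)).$$
From (2) and the definitions of $D_x$ and $E_x$,
$$
\begin{aligned}
-\tfrac13(LE_x+v^3)&=v^2X+(v-v(x))X_2+3C_2(v+X)\\
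&=H_x+v(x)^2X-2v(x)Z_xX+\nu_xX_2\\
&\qquad-(Z_xX_2-3C_2X)-3v(x)(Y_xX_2-C_2).
\end{aligned}\tag{10}
$$
Every term in the last expression except $H_x$ is controlled by (5) or (9).

*The term $H_x$.* Let
$$h(r)=\sup\{|\langle H_x\rangle_{x,r}|:\ B(x,r)\subset B_2\}.$$
The function $(x,y)\mapsto H_x(y)$ is uniformly continuous and vanishes on the diagonal. So $h(r)\to0$ as $r\to0$.

Suppose $B(x,2r)\subset B_2$ and $y\in B(x,r)$, and put $a=v(x)-v(y)$. From (4) and the identity $D_x-D_y=D_x(y)+2aZ_y$,
$$H_x-H_y=D_x(y)\,X+2a\,Z_yX+3a\,(Y_yX_2-C_2)+p_{xy}X_2 .$$
The coefficients are bounded as follows.

- $|a|\lesssim r^\alpha$, by (8).
- $|D_x(y)|\lesssim r^{2\alpha}$, by (8), because $D_x=(v-v(x))^2+2v(x)(v-v(x)+Z_x)$ and $2\alpha<\beta$.
- $\|p_{xy}\|_{B(y,r)}\lesssim r^\kappa$, because the other three terms in (4) obey this bound, by (5), (6) and $\alpha+\beta=\kappa$.

Hence (5) and (9) give
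$$|\langle H_x-H_y\rangle_{y,r}|\lesssim\delta\big(r^{2\alpha-\frac12-\varepsilon}+r^{\alpha-4\varepsilon}+r^{\kappa+\beta-2}\big)=3\delta r^\gamma .$$
Applying (1) to $f=H_x$, and using $B(y,r)\subset B_2$, we get
$$h(2r)\le h(r)+C_K\delta r^\gamma .$$
Since $\gamma>0$ and $h(0+)=0$, summing over dyadic scales yields $h(r)\lesssim\delta r^\gamma$.

*Proof of the Claim.* Let $x\in B_\ell$, so that $B(x,s)\subset B_2$, and average (10) at $(x,s)$. The smallest exponent of $s$ that occurs is $-\frac12-5\varepsilon=\kappa-2$. Thus
$$|\langle LE_x+v^3\rangle_{x,s}|\lesssim\delta s^{\kappa-2}.$$
Moreover $Lu(x)=\langle LE_0\rangle_{x,s}$, and $LE_0-LE_x=3(v(0)-v(x))X_2$ by (4). By (8) and (9), the average of this difference is at most $C_K\delta\ell^\alpha s^{\beta-2}$ in absolute value. As $s\le\ell$, this proves (7).

### Step 3. The roughness is not extremal

Let $y\in B_{N/2}$ with $r=|y|>0$. We improve the bound $|E_0(y)|\le Kr^\kappa$. Note that $\kappa-1$ and $\frac74-\kappa$ both exceed $\frac17$.

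*Case $r\ge\theta$.* Put $y'=(0,\theta\mathbf y)$. Since $\nu_0(y)=\theta^{-1}\nu_0(y')$,
$$E_0(y)=\theta^{-1}E_0(y')+U_0(y)-\theta^{-1}U_0(y').$$
By (5) and (6), $|E_0(y')|\le K(\theta r)^\kappa$ and $\|U_0\|_{B_r}\le C(1+r)\le C\theta^{-2}r^\kappa$. Therefore
$$|E_0(y)|\le\big(K\theta^{1/7}+C\theta^{-3}\big)r^\kappa .$$

*Case $r<\theta$.* Take $s=\theta r$ and $\ell=r/\theta$ in the Claim. From $S(0)\le K$,
$$|u(0)|\le Ks^\kappa,\qquad|\nabla u(0)|\le CKs^{\kappa-1},\qquad\|u\|_{B_\ell}\le K(2\ell)^\kappa .$$
From (7) and $|v|\le3$,
$$\ell^2\|Lu\|_{B_\ell}\le(27+C_K\theta^{-4}\delta)\,\ell^\kappa .$$
Since $|y|/\ell=\theta\le\frac12$ and $K\ge1$, estimate (B) gives
$$|u(y)|\le\big(CK(\theta^{\kappa-1}+\theta^{7/4-\kappa})+C_{K,\theta}\,\delta\big)r^\kappa .$$
To pass from $u$ to $E_0$, average (4) with $x=0$ at $(y,s)$. Since $\langle p_{0y}\rangle_{y,s}=p_{0y}(y)=E_0(y)$, the bounds (5), (6) and (8) give
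$$|u(y)-E_0(y)|=\big|\langle E_y\rangle_{y,s}+3(v(0)-v(y))\langle Y_y\rangle_{y,s}\big|\le(2K\theta^\kappa+C_K\delta)\,r^\kappa .$$

Together, the two cases show that
$$S(0)\le C_*K\theta^{1/7}+C_*\theta^{-3}+C_{K,\theta}\,\delta,$$
where $C_*\ge1$ depends only on $\varepsilon$ and $\Psi$. We now fix
$$\theta=(4C_*)^{-7},\qquad K=4C_*\theta^{-3}.$$
Then $S(0)\le K/2+C_{K,\theta}N^{-\sigma}$, which is less than $K$ for large $N$. By Step 1, it follows that $|v(0)|=1$.

### Step 4. The amplitude is not extremal

Changing the signs of $v,X,X_3,Z$ preserves (2) and all our bounds, so we may assume $v(0)=1$. By (8), there is $\ell\in(0,1]$ such that $v\ge\frac12$ on $B_{2\ell}$. Choose $s\in(0,\ell]$ with $Ks^\kappa\le\ell^2/200$. Both $\ell$ and $s$ depend only on $\varepsilon$ and $\Psi$.

With $u$ as in the Claim, let
$$w(x)=\langle U_0\rangle_{x,s}=u(x)+\nu_0(x).$$
By (5) and (6), $U_0=v-1+Z_0+3Y_0\le12\delta$ on $B_2$. Together with (7) and $S(0)\le K$, this gives
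$$w\le12\delta\quad\text{and}\quad Lw\le-\tfrac18+C\delta\quad\text{on }B_\ell,\qquad w(0)\ge-Ks^\kappa\ge-\frac{\ell^2}{200}.$$

The polynomial $q(t,\mathbf x)=\mathbf x_1^2+\mathbf x_2^2+\mathbf x_3^2-t$ satisfies $q(0)=0$ and $Lq=-7$. Also $q\ge\ell^2$ at the points of $B_\ell$ with $|x|=\ell$. For large $N$ we have $L(w-q/100)\le0$ on $B_\ell$, so (A) yields
$$-\frac{\ell^2}{200}\le w(0)\le12\delta-\frac{\ell^2}{100}.$$
Since $\delta=N^{-\sigma}$, this is false for large $N$.

Hence $N$ is bounded by a constant depending only on $\varepsilon$ and $\Psi$, and the Theorem is proved. ∎

## Appendix: proof of (B)

By scaling, take $\ell=1$. Let $G$ be the heat kernel, extended by zero to negative times. Let $\chi$ be a smooth cutoff on $\{t\le0\}$ that equals $1$ on $B_{3/4}$ and vanishes outside $B_{7/8}$. Then
$$L(\chi u)=\chi Lu+u\,(\partial_t+\Delta)\chi-2\nabla\cdot(u\nabla\chi).$$
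The last two terms are supported at distance at least $\frac14$ from $B_{1/2}$. By Duhamel's formula, $u=G*(\chi Lu)+g$ on $B_{1/2}$, where the first and second derivatives of $g$ are bounded by $C\|u\|_{B_1}$. So the Taylor remainder of $g$ is at most $C|y|^2\|u\|_{B_1}$.

The Taylor remainder of $G*(\chi Lu)$ is at most $C\|Lu\|_{B_1}$ times
$$\int_{B_1}\big|G(y-z)-G(-z)-\mathbf y\cdot\nabla G(-z)\big|\,dz .$$
Recall that $|\partial_t^j\nabla^kG(z)|\le C|z|^{-3-2j-k}$ and that $B_r$ has volume $8r^5$. On $\{|z|\le2|y|\}$, integrating the three terms separately gives at most $C|y|^2$. On $\{|z|>2|y|\}$, Taylor's formula bounds the integrand by $C|y|^2|z|^{-5}$. The integral is therefore at most $C|y|^2\log(2/|y|)\le C|y|^{7/4}$. ∎
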